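\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand\RR{\mathbb R}
\newcommand\del{\partial}
\newcommand\eps{\varepsilon}
\newcommand\lam{\lambda}
\newcommand\Ucal{\mathcal U}
\newcommand\Fcal{\mathcal F}
\newcommand\Tcal{\mathcal T}
\newcommand\Ccal{\mathcal C}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\begin{document}

\title[Isothermal relativistic fluids with vacuum]
{A short existence proof \\ for isothermal relativistic fluids with vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{Abstract}{\small
We give a short proof of the theorem of LeFloch and Yamazaki on the global existence of
entropy solutions to the isothermal relativistic Euler equations, for large measurable data
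that may contain vacuum and velocities close to the speed of light. The whole argument rests
on one family of entropies, which are explicit in terms of powers of the Riemann invariants.
This family provides the maximum principle and the dissipation bound for the Lax-Friedrichs
scheme. The Pl\"ucker relation for four complex members of the family then turns Tartar's
commutation relation into the equality case of the Cauchy-Schwarz inequality, and this
reduces the Young measure. No entropy kernel, Riemann problem, or nonconservative product is
needed. The only results quoted are the existence of Young measures and the div-curl lemma.
}

\section{Introduction and main result}

\subsection{Purpose of this paper}

A perfect fluid in special relativity is called isothermal when its pressure is proportional
to its density, $p=k^2\rho$, the sound speed $k$ being smaller than the light speed $c$. A
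plane-symmetric flow is described by the density $\rho\geq0$ and the velocity $v\in(-c,c)$.
These unknowns solve two conservation laws, which degenerate as $\rho\to0$ and as $|v|\to c$.

Smoller and Temple (1993), extending a result of Nishida (1968), constructed global solutions
of bounded variation away from the vacuum. Solutions with vacuum are obtained by compensated
compactness (Tartar, 1979; DiPerna, 1983). For isothermal fluids this was done by Huang and
Wang (2002) and by LeFloch and Shelukhin (2005) in the non-relativistic case, and by LeFloch
and Yamazaki (2007) in the relativistic case. The latter proof constructs a discontinuous
entropy kernel from the Riemann function and computes the traces of its derivatives. It then
regularizes products of measures with functions of bounded variation, and determines the sign
of a resulting coefficient at small density. Later work on relativistic fluids (Chen and
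Schrecker, 2022; Le~Floch and LeFloch, 2026) is also based on entropy kernels, and is mainly
concerned with pressure laws that are polytropic near the vacuum.

Our purpose is to prove the theorem of LeFloch and Yamazaki in full, using only elementary
functions.

\subsection{Relativistic fluid equations}

As in LeFloch and Yamazaki (2007), we choose units in which $k=1$ and we set
$\eps:=1/c\in(0,1)$. The equations are
\begin{equation}\label{euler}
\del_tG+\del_xH=0,\qquad \del_tH+\del_xF=0,
\end{equation}
with
\[
G=\frac{1+\eps^4v^2}{1-\eps^2v^2}\,\rho,\qquad
H=\frac{1+\eps^2}{1-\eps^2v^2}\,\rho v,\qquad
F=\frac{1+v^2}{1-\eps^2v^2}\,\rho .
\]
For $M>0$, the {\sl tame region} $\Tcal_\eps(M)$ is defined by
\[
\Tcal_\eps(M):=\big\{(\rho,v):\ 0\leq\rho\leq M,\ \ 1-\eps|v|\geq(\rho/M)^{\eps'}\big\},
\qquad \eps':=\frac{2\eps}{1+\eps^2}.
\]

An {\sl entropy pair} is a pair $(\Ucal,\Fcal)$ of $C^2$ functions on
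$\{\rho>0,\ \eps|v|<1\}$ such that $d\Fcal=\Ucal_G\,dH+\Ucal_H\,dF$. This is the usual
condition for smooth solutions to satisfy $\del_t\Ucal+\del_x\Fcal=0$. The pair is
{\sl convex} if $\Ucal$ is a convex function of $(G,H)$. It is {\sl weak} if $\Ucal$ and
$\Fcal$ tend to zero as $\rho\to0$, uniformly in each tame region; both are then extended by
zero to the vacuum. LeFloch and Yamazaki (2007, Definition~3.3) also impose a rate of decay,
so our class contains all of their smooth weak pairs.

\begin{definition}[Tame entropy solutions]
Let $\rho_0,v_0:\RR\to\RR$ be measurable functions with range in a tame region. A pair of
measurable functions $\rho,v:\RR_+\times\RR\to\RR$ with range in a tame region is a
{\rm tame entropy solution} with data $\rho_0,v_0$ if
\begin{equation}\label{ineq}
\iint_{\RR_+\times\RR}\big(\Ucal(\rho,v)\,\del_t\theta+\Fcal(\rho,v)\,\del_x\theta\big)\,dxdt
+\int_\RR\Ucal(\rho_0,v_0)\,\theta(0,\cdot)\,dx\geq0
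\end{equation}
for all convex weak entropy pairs and all non-negative
$\theta\in C_c^\infty([0,\infty)\times\RR)$.
\end{definition}

The pairs $\pm(G,H)$ and $\pm(H,F)$ are convex and weak (see Section~\ref{s-basic}), so
\eqref{ineq} includes the weak form of the initial-value problem.

\begin{theorem}[Global existence; LeFloch and Yamazaki, 2007]\label{main}
Let $\eps\in(0,1)$ and $M>0$. For all measurable data $\rho_0,v_0$ with range in
$\Tcal_\eps(M)$, the system \eqref{euler} has a tame entropy solution with range in
$\Tcal_\eps(2^{1/\eps'}M)$.
\end{theorem}

\subsection{Main ideas for the proof}

The proof has four steps. We indicate for each what is taken from earlier work.

\begin{itemize}
\item {\sl Null form of the equations.} Written along the two light directions, the system is
quadratic in two positive unknowns. For the quadratic structure of the isothermal equations,
see Le~Floch and LeFloch (2026, Section~4.2) and the reference given there.

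\item {\sl Power-law entropies.} With suitable Riemann invariants $W,Z$, each function
$W^\lam Z^{1/\lam}$ generates a weak entropy pair. These pairs are the relativistic analogues
of those of Huang and Wang (2002). The idea of continuing the commutation relation
analytically in the parameter is also theirs.

\item {\sl Lax-Friedrichs scheme at the light speed.} When the mesh follows the light rays,
the scheme dissipates every convex entropy exactly, with no error term to estimate near the
vacuum. This is an instance of the convexity argument for kinetic and relaxation
approximations due to Bouchut (1999, 2003) and Serre (2000). As in Lax (1971), extreme values
of the parameter give a maximum principle.

\item {\sl Reduction of the Young measure.} The right-hand side of Tartar's relation is a
$2\times2$ determinant, so its left-hand side obeys the Pl\"ucker relation. Algebraic
eliminations of this kind are classical (Serre, 1986; Lions, Perthame, and Souganidis, 1996;
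Chen and LeFloch, 2000). Our main observation, which we have not found in the literature, is
that the parameters $1\pm i\omega$ and $2\pm i\omega$ lead, as $\omega\to\infty$, to
\[
\la\nu,\rho W^2\ra\,\la\nu,\rho W^4\ra=\la\nu,\rho W^3\ra^2 .
\]
Thus $W$ is constant on the non-vacuum part of the support of the Young measure $\nu$, and by
symmetry so is $Z$.
\end{itemize}

\section{Basic properties of the model}\label{s-basic}

\subsection{Null form of the equations}

We write \eqref{euler} as $\del_tU+\del_xf=0$, where
\[
U:=\frac{2}{1+\eps^2}\,(G+\eps H,\ G-\eps H),\qquad
f:=\frac{2}{1+\eps^2}\,(H+\eps F,\ H-\eps F).
\]
With $\del_\pm:=\del_t\pm\eps^{-1}\del_x$ and $U_\pm:=(U\pm\eps f)/2$, this becomes
\[
\del_+U_++\del_-U_-=0,\qquad U=U_++U_- .
\]
We parametrize the non-vacuum states by $a,b>0$ such that
\[
ab=\rho,\qquad \frac ab=\frac{1+\eps v}{1-\eps v},
\]
and we introduce the constants
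\[
\gamma:=\frac{1+\eps}{1-\eps}>1,\qquad
q:=\frac{1-\eps^2}{1+\eps^2}=\frac{2}{\gamma+1/\gamma}.
\]
Since $G\pm2\eps H+\eps^2F=(1+\eps^2)\,\rho\,(a/b)^{\pm1}$ and
$G-\eps^2F=(1-\eps^2)\rho$, we have
\begin{equation}\label{quadratic}
U_+=(a^2,\ q\,ab),\qquad U_-=(q\,ab,\ b^2).
\end{equation}

\begin{lemma}[Three systems of coordinates]\label{coordinates}
Each of $U_+$, $U_-$, and $U$ is a smooth diffeomorphism from the set of non-vacuum states
onto the convex set $(0,\infty)^2$.
\end{lemma}

\begin{proof}
For $U_\pm$ this is clear from \eqref{quadratic}. With $s=a/b$ we have
$U=\rho\,(s+q,\ s^{-1}+q)$. The ratio of these two components has positive derivative in $s$
and ranges over $(0,\infty)$. It determines $s$, and then $\rho$, smoothly.
\end{proof}

\subsection{Riemann invariants and tame regions}

We define $W,Z>0$ by
\begin{equation}\label{WZ}
a=W^\gamma Z^{1/\gamma},\qquad b=W^{1/\gamma}Z^\gamma .
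\end{equation}
From now on, a state is a point $S=(W,Z)\in[0,\infty)^2$. The non-vacuum states form the set
$\Omega:=\{W,Z>0\}$. The functions $a,b,\rho,U_\pm$ extend continuously by zero to the vacuum
$\{WZ=0\}$, where we set $v:=0$.

Differentiation of \eqref{quadratic} gives
\[
\begin{aligned}
W\del_WU_+&=2a\,(\gamma a,b),&\qquad W\del_WU_-&=(2b/\gamma)\,(\gamma a,b),\\
Z\del_ZU_+&=(2a/\gamma)\,(a,\gamma b),&\qquad Z\del_ZU_-&=2b\,(a,\gamma b).
\end{aligned}
\]
Hence, for $j\in\{W,Z\}$,
\begin{equation}\label{diagonal}
\del_jU_+=\sigma_j\,\del_jU,\qquad \del_jU_-=(1-\sigma_j)\,\del_jU,
\end{equation}
where
\[
0<\sigma_Z:=\frac{a}{a+\gamma b}<\sigma_W:=\frac{\gamma a}{\gamma a+b}<1 .
\]
In other words, $W$ and $Z$ are Riemann invariants, and the wave speeds $(2\sigma_j-1)/\eps$
are distinct and slower than light.

Let $\kappa:=\gamma-1/\gamma=\eps'(\gamma+1/\gamma)$. By \eqref{WZ} we have
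$\rho^{\eps'}=(WZ)^\kappa$ and $a/b=(W/Z)^\kappa$, so that
\[
\max(W,Z)^{2\kappa}=\rho^{\eps'}\,\frac{1+\eps|v|}{1-\eps|v|}\qquad\text{in }\Omega .
\]
A non-vacuum state lies in $\Tcal_\eps(M)$ if and only if
$\rho^{\eps'}\leq M^{\eps'}(1-\eps|v|)$. We fix $M$ as in Theorem~\ref{main} and set
\[
K:=[0,R]^2,\qquad R^{2\kappa}:=2M^{\eps'} .
\]
Since $1\leq1+\eps|v|\leq2$, non-vacuum states satisfy
\begin{equation}\label{tame}
(\rho,v)\in\Tcal_\eps(M)\ \Longrightarrow\ (W,Z)\in K\ \Longrightarrow\
(\rho,v)\in\Tcal_\eps(2^{1/\eps'}M).
\end{equation}
We denote by $\Ccal_0$ the space of continuous functions on $K$ that vanish on the vacuum. By
\eqref{tame}, both members of a weak entropy pair belong to $\Ccal_0$.

\section{An explicit family of conservation laws}

\subsection{Entropy equations and convexity}

The {\sl null components} of a pair $(\Ucal,\Fcal)$ are
\[
P:=(\Ucal+\eps\Fcal)/2,\qquad Q:=(\Ucal-\eps\Fcal)/2,
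\]
so that $\Ucal=P+Q$ and
$\Ucal\,\del_t\theta+\Fcal\,\del_x\theta=P\,\del_+\theta+Q\,\del_-\theta$. With
$V:=\nabla_U\Ucal$, the condition defining an entropy pair is $d\Fcal=V\cdot df$, that is,
\begin{equation}\label{gradient}
dP=V\cdot dU_+,\qquad dQ=V\cdot dU_- .
\end{equation}
By \eqref{diagonal}, this is equivalent to $\del_jP=\sigma_j\,\del_j(P+Q)$ for
$j\in\{W,Z\}$, or
\begin{equation}\label{entropyeq}
b\,\del_WP=\gamma a\,\del_WQ,\qquad \gamma b\,\del_ZP=a\,\del_ZQ .
\end{equation}

\begin{lemma}[Convexity of the null components]\label{convexity}
Given an entropy pair, consider the Hessians of $\Ucal$ with respect to $U$, of $P$ with
respect to $U_+$, and of $Q$ with respect to $U_-$. If one of them is non-negative
(respectively, positive definite) at a state, then so are the other two.
\end{lemma}

\begin{proof}
By \eqref{gradient}, the three functions have the same gradient $V$ in their respective
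variables. In the basis $(\del_WU,\del_ZU)$, the first Hessian has entries
$A_{ij}:=\del_iV\cdot\del_jU$. By \eqref{diagonal}, in the bases
$(\del_WU_\pm,\del_ZU_\pm)$ the other two have entries $\sigma_jA_{ij}$ and
$(1-\sigma_j)A_{ij}$. These matrices are symmetric and $\sigma_W\neq\sigma_Z$, so all three
are diagonal. Corresponding diagonal entries have the same sign, because $0<\sigma_j<1$.
\end{proof}

\subsection{Power-law entropies}

For complex $\lam$ with $\operatorname{Re}\lam>0$, we set
\begin{equation}\label{family}
e_\lam:=W^\lam Z^{1/\lam},\qquad
P_\lam:=(\gamma\lam+1)\,a\,e_\lam,\qquad Q_\lam:=(\lam+\gamma)\,b\,e_\lam .
\end{equation}
Since $\operatorname{Re}(1/\lam)>0$ as well, these functions belong to $\Ccal_0$. They
satisfy
\begin{equation}\label{determinant}
P_\lam Q_\mu-P_\mu Q_\lam=(\gamma^2-1)\,(\lam-\mu)\,\rho\,e_\lam e_\mu .
\end{equation}

\begin{lemma}[Power-law entropies]\label{power}
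For real $\lam>0$, the functions $P_\lam,Q_\lam$ are the null components of a weak entropy
pair. If $\lam>\gamma$ or $\lam<1/\gamma$, the three Hessians of Lemma~\ref{convexity} are
positive definite throughout $\Omega$.
\end{lemma}

\begin{proof}
With $N:=(\gamma\lam+1)(\lam+\gamma)\,e_\lam$, we find from \eqref{WZ} that
\[
W\del_WP_\lam=aN,\quad W\del_WQ_\lam=\frac{bN}{\gamma},\quad
Z\del_ZP_\lam=\frac{aN}{\gamma\lam},\quad Z\del_ZQ_\lam=\frac{bN}{\lam},
\]
which proves \eqref{entropyeq}. The pair is weak because $W,Z$ are bounded in tame regions.

Let $\lam>\gamma$. Comparing the exponents of $W$ and $Z$, we obtain
$a\,e_\lam=(a^2)^\alpha(ab)^\beta$, with
\[
\beta=\frac{\gamma/\lam-\lam/\gamma}{\gamma^2-\gamma^{-2}}<0,\qquad
\alpha+\beta=\frac12\Big(1+\frac{\lam+1/\lam}{\gamma+1/\gamma}\Big)>1 .
\]
So $P_\lam$ is a positive multiple of $y_1^\alpha y_2^\beta$, where $(y_1,y_2)=U_+$. The
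Hessian of this monomial has positive diagonal entries, and its determinant has the sign of
$\alpha\beta(1-\alpha-\beta)>0$. If $\lam<1/\gamma$, we exchange $W$ with $Z$ and $\lam$ with
$1/\lam$, and the same argument applies to $Q_\lam$ as a function of $U_-$. In both cases
Lemma~\ref{convexity} completes the proof.
\end{proof}

\section{Estimates for the Lax-Friedrichs scheme}

\subsection{One step of the scheme}

Given $l,r\in\Omega$, Lemma~\ref{coordinates} provides a unique state $l*r\in\Omega$ such that
\begin{equation}\label{step}
U(l*r)=U_+(l)+U_-(r).
\end{equation}
The {\sl dissipation} of an entropy pair is
\[
D(l,r):=P(l)+Q(r)-\Ucal(l*r).
\]
Note that $D(l,l)=0$. We write $D^*$ for the dissipation of the pair \eqref{family} with
$\lam=2\gamma$.

\begin{lemma}[Entropy inequality and maximum principle]\label{onestep}
The following properties hold.
\begin{enumerate}
\item[(i)] For every convex entropy pair, $D\geq0$.
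\item[(ii)] If $l,r\in K\cap\Omega$, then $l*r\in K\cap\Omega$.
\item[(iii)] For all $g\in\Ccal_0$ and $\delta>0$, there is a constant $C$ such that
\[
|g(l)-g(r)|\leq\delta+C\,D^*(l,r),\qquad l,r\in K\cap\Omega .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $m=l*r$. Then $D(l,r)=D_+(l,m)+D_-(r,m)$, where
\[
\begin{aligned}
D_+(l,m)&:=P(l)-P(m)-V(m)\cdot\big(U_+(l)-U_+(m)\big),\\
D_-(r,m)&:=Q(r)-Q(m)-V(m)\cdot\big(U_-(r)-U_-(m)\big),
\end{aligned}
\]
since the terms containing $V(m)$ cancel by \eqref{step}. By Lemmas~\ref{coordinates}
and~\ref{convexity}, $P$ and $Q$ are convex functions of $U_+$ and $U_-$, respectively, on
$(0,\infty)^2$. Their gradient is $V$, so $D_\pm\geq0$.

(ii) By (i) and Lemma~\ref{power}, we have $P_\lam(m)\leq P_\lam(l)+Q_\lam(r)$ for
$\lam>\gamma$ and for $0<\lam<1/\gamma$. Raising this to the power $1/\lam$ and letting
$\lam\to\infty$ gives $W(m)\leq\max(W(l),W(r))$. Raising it to the power $\lam$ and letting
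$\lam\to0$ gives the same bound for $Z$.

(iii) Otherwise, there are $l_n,r_n\in K\cap\Omega$ with
$|g(l_n)-g(r_n)|>\delta+nD^*(l_n,r_n)$. Then $D^*(l_n,r_n)\to0$, and we may assume that
$l_n\to l$ and $r_n\to r$ in $K$. Since $g(l)\neq g(r)$, one of the limits is not a vacuum
state. Suppose that $l\in\Omega$, the other case being symmetric. Then
$U_+(l)+U_-(r)\in(0,\infty)^2$, so $l_n*r_n$ converges to the state $m\in\Omega$ with
$U(m)=U_+(l)+U_-(r)$. In the limit $D_+^*(l,m)=0$, and strict convexity yields $m=l$.
Therefore $U_-(r)=U_-(l)\neq0$. This forces $r\in\Omega$ and $r=l$, a contradiction.
\end{proof}

\subsection{Approximate solutions}

Let $S_0=(W_0,Z_0)$ be the state associated with $(\rho_0,v_0)$, with $S_0:=(0,0)$ where
$\rho_0=0$. By \eqref{tame}, it takes values in $K$. For $0<h<\min(1,R)$, we set
\[
t_n:=n\eps h,\qquad I_j:=[(j-1)h,(j+1)h).
\]
On each cell $I_j$ with $j$ even, let $S^{h,0}$ be the average of
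$\big(\max(W_0,h),\max(Z_0,h)\big)$. Then $S^{h,0}$ takes values in $K\cap\Omega$ and tends to
$S_0$ in $L^1_{\rm loc}$ as $h\to0$. We define
\[
S^{h,n+1}(x):=S^{h,n}(x-h)*S^{h,n}(x+h).
\]
Since $U_\pm=(U\pm\eps f)/2$, this is the Lax-Friedrichs scheme with time step $\eps h$. By
induction and Lemma~\ref{onestep}(ii), $S^{h,n}$ takes values in $K\cap\Omega$ and is constant
on each $I_j$ with $j+n$ even. Between two time levels, we transport it along the two families
of light rays:
\[
S^h_\pm(t,x):=S^{h,n}\big(x\mp(t-t_n)/\eps\big),\qquad t_n\leq t<t_{n+1}.
\]

\begin{lemma}[Properties of the approximate solutions]\label{approx}
For all convex weak entropy pairs and all non-negative
$\theta\in C^\infty_c([0,\infty)\times\RR)$,
\begin{equation}\label{discrete}
\iint_{\RR_+\times\RR}\big(P(S^h_+)\,\del_+\theta+Q(S^h_-)\,\del_-\theta\big)\,dxdt
+\int_\RR\Ucal(S^{h,0})\,\theta(0,\cdot)\,dx\geq0 .
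\end{equation}
Moreover, for all $g\in\Ccal_0$,
\begin{equation}\label{close}
g(S^h_+)-g(S^h_-)\to0\quad\text{in }L^1_{\rm loc}([0,\infty)\times\RR)\text{ as }h\to0 .
\end{equation}
\end{lemma}

\begin{proof}
In each strip $t_n<t<t_{n+1}$ we have $\del_+P(S^h_+)=\del_-Q(S^h_-)=0$. Integrating by parts
in each strip, we see that the left-hand side of \eqref{discrete} equals
\begin{equation}\label{sum}
\sum_{n\geq0}\int_\RR D_n(x)\,\theta(t_{n+1},x)\,dx,\qquad
D_n(x):=D\big(S^{h,n}(x-h),S^{h,n}(x+h)\big).
\end{equation}
This is non-negative by Lemma~\ref{onestep}(i).

Next, take $D=D^*$ and $\theta=1$ on $[0,T+1]\times[-L,L]$. Since all states lie in $K$, the
left-hand side of \eqref{discrete} is bounded uniformly in $h$, and hence so is \eqref{sum}.
The points $x-h$ and $x+h$ lie in adjacent cells. So, for $t_n\leq t<t_{n+1}$, the states
$S^h_+(t,x)$ and $S^h_-(t,x)$ either coincide or are $S^{h,n}(x-h)$ and $S^{h,n}(x+h)$,
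respectively. It follows that
\[
\int_0^T\!\!\int_{-L}^LD^*(S^h_+,S^h_-)\,dxdt
\leq\eps h\sum_{t_n\leq T}\int_{-L}^LD^*_n(x)\,dx=O(h).
\]
Lemma~\ref{onestep}(iii) now gives \eqref{close}, since $\delta$ is arbitrary.
\end{proof}

\section{Reduction of the Young measure}

\subsection{Commutation relation and convergence}

We use two standard results, in which $\mathcal O$ is an open subset of $\RR^2$.
\begin{itemize}
\item {\sl Young measures} (Tartar, 1979). Every sequence of measurable maps
$S^h:\mathcal O\to K$ has a subsequence for which there is a measurable family $\nu_{t,x}$ of
probability measures on $K$ such that $g(S^h)\to\la\nu,g\ra$ weakly-$\star$ in $L^\infty$, for
all $g\in C(K)$.
\item {\sl Div-curl lemma} (Murat, 1978, 1981; Tartar, 1979). If two sequences of vector
fields $X^h,Y^h:\mathcal O\to\RR^2$ converge weakly-$\star$ in $L^\infty$ to $X,Y$, and if
their divergences are measures whose masses on each compact set are bounded uniformly in $h$,
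then $\det(X^h,Y^h)\to\det(X,Y)$ in the sense of distributions.
\end{itemize}

Let $\nu=\nu_{t,x}$ be the Young measure of $S^h_+$ on $(0,\infty)\times\RR$, along a sequence
$h\to0$. For $\lam>\gamma$, consider the bounded vector fields
\[
X^h_\lam:=\Big(P_\lam(S^h_+)+Q_\lam(S^h_-),\ \
\eps^{-1}\big(P_\lam(S^h_+)-Q_\lam(S^h_-)\big)\Big).
\]
By \eqref{discrete}, their divergences are non-positive measures. Testing against a cutoff
function shows that their masses are locally bounded, uniformly in $h$. The div-curl lemma
thus applies to
\[
\det(X^h_\lam,X^h_\mu)
=-\frac2\eps\,\big(P_\lam(S^h_+)\,Q_\mu(S^h_-)-P_\mu(S^h_+)\,Q_\lam(S^h_-)\big),
\]
and \eqref{close} allows us to replace $S^h_-$ by $S^h_+$ when computing the weak limits.
Using \eqref{determinant}, we conclude that for almost every $(t,x)$ and all rational
$\lam,\mu>\gamma$,
\begin{equation}\label{tartar}
(\gamma^2-1)(\lam-\mu)\,\la\nu,\rho\,e_\lam e_\mu\ra
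=\la\nu,P_\lam\ra\la\nu,Q_\mu\ra-\la\nu,P_\mu\ra\la\nu,Q_\lam\ra .
\end{equation}

\begin{theorem}[Young measure reduction]\label{reduction}
Let $\nu$ be a probability measure on $K$ that satisfies \eqref{tartar} for all rational
$\lam,\mu>\gamma$. Then $\nu$ is either concentrated on the vacuum or a Dirac mass at a point
of $\Omega$.
\end{theorem}

Before proving this result, we deduce the existence theorem from it.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $S(t,x)\in K$ be the barycenter of $\nu_{t,x}$ if $\la\nu_{t,x},\rho\ra>0$, and let
$S(t,x):=(0,0)$ otherwise. The corresponding functions $\rho,v$ are measurable and, by
\eqref{tame}, have range in $\Tcal_\eps(2^{1/\eps'}M)$. For $g\in\Ccal_0$,
Theorem~\ref{reduction} gives $\la\nu,g\ra=g(S)$ almost everywhere. In view of \eqref{close},
both $g(S^h_+)$ and $g(S^h_-)$ therefore converge weakly-$\star$ to $g(S)$. This applies to the
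null components $P,Q$ of any convex weak entropy pair. Also,
$\Ucal(S^{h,0})\to\Ucal(S_0)$ in $L^1_{\rm loc}$. Letting $h\to0$ in \eqref{discrete}, we
obtain \eqref{ineq}.
\end{proof}

\subsection{Proof of the reduction theorem}

We write $\la g\ra:=\la\nu,g\ra$.

\smallskip\noindent{\sl Step 1. Complex parameters.}
For each state in $K$, the function $\lam\mapsto e_\lam$ is holomorphic in the half-plane
$\operatorname{Re}\lam>0$, and $|e_\lam|\leq R^{\operatorname{Re}(\lam+1/\lam)}$. Both sides
of \eqref{tartar} are therefore holomorphic in $\lam$ and in $\mu$. By the identity theorem,
applied in one variable at a time, \eqref{tartar} holds for all $\lam,\mu$ in this half-plane.

\smallskip\noindent{\sl Step 2. The Pl\"ucker relation.}
Given four such parameters $\lam_1,\dots,\lam_4$, set
\[
B_{jk}:=(\lam_j-\lam_k)\,\la\rho\,e_{\lam_j}e_{\lam_k}\ra .
\]
By \eqref{tartar}, the numbers $(\gamma^2-1)B_{jk}$ are the $2\times2$ minors of the matrix
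with columns $(\la P_{\lam_j}\ra,\la Q_{\lam_j}\ra)$, $1\leq j\leq4$. Hence
\begin{equation}\label{plucker}
B_{13}B_{24}-B_{14}B_{23}=B_{12}B_{34}.
\end{equation}
For real $\omega$, we choose
\[
(\lam_1,\lam_2,\lam_3,\lam_4)=(\lam,\mu,\bar\lam,\bar\mu),\qquad
\lam=1+i\omega,\quad\mu=2+i\omega .
\]
Since $e_{\bar\lam}=\overline{e_\lam}$, the relation \eqref{plucker} reads
\begin{equation}\label{key}
(4\omega^2+1)\,\big|\la\rho\,e_\lam\overline{e_\mu}\ra\big|^2
-4\omega^2\,\la\rho\,|e_\lam|^2\ra\,\la\rho\,|e_\mu|^2\ra
=\big|\la\rho\,e_\lam e_\mu\ra\big|^2 .
\end{equation}
Let $\omega\to\infty$. The functions $e_\lam,e_\mu$ remain uniformly bounded on $K$. Since
$1/\lam$ and $1/\mu$ tend to zero, at every point of $\Omega$ we have
\[
|e_\lam|^2\to W^2,\qquad e_\lam\overline{e_\mu}\to W^3,\qquad|e_\mu|^2\to W^4 .
\]
The vacuum does not contribute to the integrals. Dividing \eqref{key} by $4\omega^2$ and using
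dominated convergence, we obtain
\begin{equation}\label{CS}
\la\rho W^3\ra^2=\la\rho W^2\ra\,\la\rho W^4\ra .
\end{equation}

Now replace the four parameters by their inverses. This exchanges $W$ and $Z$ in each
$e_{\lam_j}$, and it multiplies the three products of differences in \eqref{plucker} by the
same factor $(\lam_1\lam_2\lam_3\lam_4)^{-1}$. So \eqref{CS} also holds with $Z$ in place of
$W$.

\smallskip\noindent{\sl Step 3. Conclusion.}
Suppose that $\alpha:=\nu(K\cap\Omega)>0$. The identity \eqref{CS} is the equality case of the
Cauchy-Schwarz inequality for $W$ and $W^2$ in $L^2(\rho\,d\nu)$. These two functions are thus
proportional, which means that $W$ is constant $\nu$-almost everywhere in $\Omega$. The same
holds for $Z$. So the restriction of $\nu$ to $\Omega$ is $\alpha\,\delta_S$ for some
$S\in\Omega$.

Finally, take real $\lam\neq\mu$ in \eqref{tartar}. All the integrands vanish on the vacuum,
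so the relation becomes $\alpha\Delta=\alpha^2\Delta$, where $\Delta\neq0$ is the value of
\eqref{determinant} at $S$. Hence $\alpha=1$, and Theorem~\ref{reduction} is proved.
\qed

\subsection{The non-relativistic case}

The family \eqref{family} is related as follows to the entropies of Huang and Wang (2002). For
$\eps=0$, set $W=(\rho e^v)^{1/4}$ and $Z=(\rho e^{-v})^{1/4}$. After a change of parameter and
of normalization, their pairs are
\[
\Ucal_\lam=(\lam+1)\sqrt\rho\;e_\lam,\qquad
\Fcal_\lam=\big((\lam+1)v+\lam-1\big)\sqrt\rho\;e_\lam .
\]
They satisfy $\Fcal_\lam\Ucal_\mu-\Fcal_\mu\Ucal_\lam=2(\lam-\mu)\,\rho\,e_\lam e_\mu$, which
has the same form as \eqref{determinant}. The three steps above therefore also reduce the Young
measure for non-relativistic isothermal flows with bounded $W,Z$.

\begin{thebibliography}{99}

\bibitem{B99} \textsc{F. Bouchut} (1999), Construction of BGK models with a family of kinetic
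entropies for a given system of conservation laws, {\it J. Statist. Phys.} 95, 113--170.

\bibitem{B03} \textsc{F. Bouchut} (2003), Entropy satisfying flux vector splittings and kinetic
BGK models, {\it Numer. Math.} 94, 623--672.

\bibitem{CL} \textsc{G.-Q. Chen and P.G. LeFloch} (2000), Compressible Euler equations with
general pressure law, {\it Arch. Ration. Mech. Anal.} 153, 221--259.

\bibitem{CSch} \textsc{G.-Q. Chen and M.R.I. Schrecker} (2022), Global entropy solutions and
Newtonian limit for the relativistic Euler equations, {\it Ann. PDE} 8; arXiv:2002.01438.

\bibitem{D} \textsc{R.J. DiPerna} (1983), Convergence of the viscosity method for isentropic
gas dynamics, {\it Comm. Math. Phys.} 91, 1--30.

\bibitem{HW} \textsc{F. Huang and Z. Wang} (2002), Convergence of viscosity solutions for
isothermal gas dynamics, {\it SIAM J. Math. Anal.} 34, 595--610.

\bibitem{Lax} \textsc{P.D. Lax} (1971), Shock waves and entropy, in {\it Contributions to
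Nonlinear Functional Analysis}, Academic Press, 603--634.

\bibitem{LL} \textsc{B. Le Floch and P.G. LeFloch} (2026), An infinite family of conservation
laws for perfect compressible fluids, arXiv:2610.40836.

\bibitem{LS} \textsc{P.G. LeFloch and V. Shelukhin} (2005), Symmetries and global solvability
of the isothermal gas dynamics equations, {\it Arch. Ration. Mech. Anal.} 175, 389--430.

\bibitem{LY} \textsc{P.G. LeFloch and M. Yamazaki} (2007), Entropy solutions of the Euler
equations for isothermal relativistic fluids, arXiv:math/0701042.

\bibitem{LPS} \textsc{P.-L. Lions, B. Perthame, and P.E. Souganidis} (1996), Existence and
stability of entropy solutions for the hyperbolic systems of isentropic gas dynamics in
Eulerian and Lagrangian coordinates, {\it Comm. Pure Appl. Math.} 49, 599--638.

\bibitem{M78} \textsc{F. Murat} (1978), Compacit\'e par compensation, {\it Ann. Scuola Norm.
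Sup. Pisa Cl. Sci.} 5, 489--507.

\bibitem{M81} \textsc{F. Murat} (1981), L'injection du c\^one positif de $H^{-1}$ dans
$W^{-1,q}$ est compacte pour tout $q<2$, {\it J. Math. Pures Appl.} 60, 309--322.

\bibitem{N} \textsc{T. Nishida} (1968), Global solution for an initial boundary value problem
of a quasilinear hyperbolic system, {\it Proc. Japan Acad.} 44, 642--646.

\bibitem{S86} \textsc{D. Serre} (1986), La compacit\'e par compensation pour les syst\`emes
hyperboliques non lin\'eaires de deux \'equations \`a une dimension d'espace, {\it J. Math.
Pures Appl.} 65, 423--468.

\bibitem{S00} \textsc{D. Serre} (2000), Relaxations semi-lin\'eaire et cin\'etique des
syst\`emes de lois de conservation, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 17,
169--192.

\bibitem{ST} \textsc{J. Smoller and B. Temple} (1993), Global solutions of the relativistic
Euler equations, {\it Comm. Math. Phys.} 156, 67--99.

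\bibitem{T} \textsc{L. Tartar} (1979), Compensated compactness and applications to partial
differential equations, in {\it Nonlinear Analysis and Mechanics: Heriot-Watt Symposium},
Vol.~IV, Pitman, 136--212.

\end{thebibliography}

\end{document}
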